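\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{defin}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}

\def\cA{\mathcal{A}}
\def\cE{\mathcal{E}}
\def\cQ{\mathcal{Q}}
\def\cT{\mathcal{T}}
\def\FF{\mathbb{F}_2}

\begin{document}

\title[A bijection for the quadrangulation relation]{A bijection for the quadrangulation relation of Jackson and Visentin in every genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1990 Jackson and Visentin related the number of quadrangulations of an orientable surface to the numbers of maps of equal or smaller genus. They asked for a bijection explaining this relation, a problem known as the Quadrangulation Conjecture. We construct such a bijection, in every genus and for arbitrary even face degrees. It is recursive, runs in quadratic time, and extends Tutte's bijection between bipartite quadrangulations and maps. The main ingredient is a reduction of maps with two odd boundaries to bipartite maps, which carries to all genera the planar reduction used by Collet and Fusy. We also establish a refinement of the conjecture proposed by La Croix.
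\end{abstract}

\maketitle

\section{Introduction}

A \emph{map} is a connected graph cellularly embedded in a closed oriented surface. It is \emph{rooted} if a corner is marked, and \emph{even} if all its faces have even degree. On the sphere, the even maps are the bipartite ones. Tutte's formula of slicings~\cite{Tu62} counts them by face degrees, and it also counts the quasi-bipartite maps, which have exactly two odd faces. Collet and Fusy~\cite{CF} gave a compact expression for the series of both families with any number of boundaries. They handle the quasi-bipartite case by a bijection that moves one unit of degree from one odd face to the other, an operation that goes back to Cori~\cite{Co75} (see also~\cite{Be20}).

In positive genus an even map need not be bipartite, since a non-contractible cycle can have odd length. Jackson and Visentin~\cite{JV90} discovered that the two families remain tied by an exact relation. Let $q_{g,n}$ be the number of rooted quadrangulations of genus $g$ with $n$ faces, bipartite or not. Let $m_{h,n,v}$ be the number of rooted maps of genus $h$ with $n$ edges and $v$ vertices. Then
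\begin{equation}\label{eq:JV}
q_{g,n}=\sum_{h=0}^{g}4^h\sum_{v}\binom{v}{2g-2h}\,m_{h,n,v}.
\end{equation}
For instance $q_{1,2}=15=4\cdot 1+(5\cdot1+2\cdot3)$. For $g=0$ this is explained by Tutte's bijection~\cite{Tu63} between maps and bipartite quadrangulations, under which the vertices of the map become the white vertices of the quadrangulation. The \emph{Quadrangulation Conjecture}~\cite{JV90,Atlas} asks for a natural bijection that explains~\eqref{eq:JV} in every genus and extends Tutte's.

The original proof of~\eqref{eq:JV} uses a factorization of characters of the symmetric group. The relation has since been studied through matrix integrals~\cite{JPV,EL}, and it has been extended to arbitrary even degrees~\cite{JV99} and to constellations~\cite{Fa14}, again by characters. On the bijective side, Chapuy~\cite{Ch09} explained the factor $4^g$ asymptotically by means of mobiles. The closest exact result that we know is the recent work of Bettinelli and Korkotashvili~\cite{BK}, which treats maps with one face on the torus.

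In this article we give a bijection in all genera and for all even degrees. A \emph{decorated map of rank $g$} is a triple $(M,W,\kappa)$, where
\begin{itemize}
\item $M$ is a rooted bipartite map of some genus $h\le g$, with black root vertex;
\item $W$ is a set of $2g-2h$ white vertices of $M$, called \emph{marked};
\item $\kappa\in\{0,1\}^{2h}$.
\end{itemize}
By Tutte's bijection, the right side of~\eqref{eq:JV} counts decorated quadrangulations of rank $g$ with $n$ faces. Our main result is:

\begin{thm}\label{thm:main}
For every $g\ge0$ there is an explicit bijection $\Phi$ from rooted even maps of genus $g$ to decorated maps of rank $g$, with the following properties.
\begin{enumerate}
\item It preserves the degree of the root face and the number of faces of each degree.
\item If $M$ is bipartite, then $\Phi(M)=(M,\emptyset,0)$.
\item On maps with $n$ edges, $\Phi$ and $\Phi^{-1}$ are computed by $O(n)$ deletions and insertions of edges, in time $O(n^2)$.
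\end{enumerate}
\end{thm}

The word ``natural'' in the conjecture has no formal meaning, so we say what kind of bijection $\Phi$ is. It is recursive: a fixed list of rules prescribes how to delete one or two edges, transform the rest, and insert edges back. It involves no counting, no ranking and no involution principle. We do not have a description of $\Phi$ as a single global surgery, and we do not treat the extension to constellations.

In the search for a bijection, La Croix~\cite{LC} proposed an additional requirement. In terms of quadrangulations, the root edge should be a loop exactly when the white end of the root edge of the image is marked. This predicts a finer identity than~\eqref{eq:JV}. We prove it for all even maps.

\begin{thm}\label{thm:refined}
There is a bijection $\Phi^*$ between the same sets, satisfying (1) and (2), such that the root edge of $M$ is a loop if and only if the white end of the root edge of $\Phi^*(M)$ is marked.
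\end{thm}

The bijection $\Phi^*$ is obtained by iterating $\Phi$ and a companion bijection, and we make no claim on its running time.

Our construction goes through maps with two odd faces, and it expresses their series in terms of bipartite maps. Let $G^{(g)}_{\ell_1,\dots,\ell_r}$ be the series of maps of genus $g$ with $r$ numbered boundary faces of degrees $\ell_1,\dots,\ell_r$, each with a marked corner, all other faces being even. Here $t$ marks vertices and $x_k$ marks non-boundary faces of degree $2k$. Let $B^{(h)}_{2i_1,\dots,2i_r}(t_\bullet,t_\circ)$ be the analogous series of bipartite maps of genus $h$ whose marked corners are black, with $t_\bullet$ and $t_\circ$ marking black and white vertices. For $e\ge0$ put
\[
D^{[e]}_{i_1,\dots,i_r}=\sum_{0\le h\le e/2}\frac{4^h}{(e-2h)!}\,
\frac{\partial^{\,e-2h}B^{(h)}_{2i_1,\dots,2i_r}}{\partial t_\circ^{\,e-2h}}(t,t).
\]
In this notation the relation of Jackson and Visentin reads $G^{(g)}_{2i}=D^{[2g]}_i$.

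\begin{thm}\label{thm:quasi}
For $g\ge0$ and $i,j\ge1$,
\begin{align}
G^{(g)}_{2i-1,1}&=D^{[2g+1]}_i,\label{eq:q1}\\
G^{(g)}_{2i-1,2j+1}+G^{(g)}_{2i+1,2j-1}&=4D^{[2g]}_{i,j}+2\sum_{g_1+g_2=g}D^{[2g_1+1]}_i\,D^{[2g_2+1]}_j.\label{eq:q2}
\end{align}
\end{thm}

These equations determine $G^{(g)}_{a,b}$ for all odd $a,b$, by induction on $b$. A further boundary of degree $2k$ is added by applying $2k\,\partial/\partial x_k$. For $g=0$ one recovers the quasi-bipartite formula of~\cite{CF} from the bipartite one.

The starting point of the proof is the deletion of the root edge, as in Tutte~\cite{Tu62} and Walsh and Lehman~\cite{WL} (Section~\ref{sec:del}). Deleting an edge from an even boundary may create two odd boundaries. But if one always continues at an odd boundary when there is one, a third never appears. In Section~\ref{sec:signed} we encode decorations by signs on the edges, and the same deletion then creates \emph{twisted} boundaries of even degree. A pair of twisted boundaries does not correspond to any single pair of odd boundaries. It corresponds two-to-one to the union of the two nearest pairs. This is proved in Section~\ref{sec:bij}, where the factor two is also removed. Sections~\ref{sec:series} and~\ref{sec:refined} contain the proofs of Theorems~\ref{thm:quasi} and~\ref{thm:refined}.

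\medskip
\noindent{\bf Notation.} Sums of combinatorial classes are disjoint unions, $k\cdot\cA$ stands for $k$ numbered copies of $\cA$, and $\simeq$ denotes an explicit bijection that preserves weights. When a class occurs several times on each side of a bijection, its copies are matched in the order in which they are listed.

\section{Root-edge deletion in even and quasi-even maps}\label{sec:del}

A \emph{gluing} consists of finitely many oriented polygons whose sides are matched in pairs. The two sides of a pair are identified with opposite orientations and form an edge. Some of the polygons, the \emph{boundaries}, are listed in order, and the sides of each are numbered $1,2,\dots$ along its contour. The origin of side $1$ is the \emph{root vertex} of that boundary. A boundary of degree $0$ is allowed, and is an isolated vertex. The other polygons are the \emph{internal faces}, and they have positive even degree.

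A gluing may be disconnected, but each component must contain a boundary. Gluings are considered up to isomorphism. The \emph{weight} of a gluing is $t^v\prod_kx_k^{f_k}$, where $v$ is its number of vertices and $f_k$ its number of internal faces of degree $2k$.

For a list $\lambda=(\lambda_1,\lambda_2,\dots)$ of nonnegative integers, we consider two families:
\begin{itemize}
\item $\cE(\lambda)$, the gluings whose boundaries have degrees $2\lambda_1,2\lambda_2,\dots$;
\item $\cQ(a,b;\lambda)$, for odd $a,b\ge1$, the gluings with two more boundaries, of degrees $a$ and $b$.
\end{itemize}
Reordering the boundaries is a bijection, which we use freely. In particular $\cQ(a,b;\lambda)\simeq\cQ(b,a;\lambda)$.

Choose a boundary of degree $\ell\ge1$, called \emph{active}. Write its contour as the word $e\,u$, where the first side $e$ goes from a vertex $x$ to a vertex $y$. Let $\bar e$ be the side matched with $e$. We delete this edge, and there are three cases.
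\begin{itemize}
\item[(F)] The side $\bar e$ lies on an internal face of degree $2k$, with contour $\bar e\,w$. The two polygons are replaced by the boundary $w\,u$, of degree $\ell+2k-2$. We record $k$.
\item[(J)] The side $\bar e$ is side number $p$ of another boundary, of degree $\ell'$, whose contour read from $\bar e$ is $\bar e\,w$. The two polygons are replaced by the boundary $w\,u$, of degree $\ell+\ell'-2$. We record that boundary and $p$.
\item[(C)] The side $\bar e$ lies on the active boundary, whose contour is $e\,u'\,\bar e\,u''$. It is replaced by a \emph{first piece} $u''$, rooted at $x$, and a \emph{second piece} $u'$. If $u'$ is nonempty, we root it at the end of its first side. We record the two degrees, whose sum is $\ell-2$.
\end{itemize}
The vertices are unchanged, and each component still contains a boundary. Conversely, take the recorded data and any gluing whose boundaries have the resulting degrees. The words $u,w$ or $u',u''$ can be read off, so the edge can be put back in exactly one way.

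The following notation will serve for both sides of the bijection.

\begin{defin}[Moves]
Let $i\ge1$ and let $\lambda$ be a list. A \emph{move} $s$ from $(i;\lambda)$ is one of the following, and leads to a pair $(i_s;\lambda_s)$ with $i_s\ge1$.
\begin{itemize}
\item A \emph{face move} $k\ge1$. Then $i_s=i+k-1$ and $\lambda_s=\lambda$.
\item A \emph{join move} $(r,p)$ with $1\le p\le2\lambda_r$. Then $i_s=i+\lambda_r-1$, and $\lambda_s$ is $\lambda$ without its $r$th entry.
\item A \emph{cut move} $(d,\epsilon)$ with $0\le d\le i-2$ and $\epsilon\in\{1,2\}$. Then $i_s=i-1-d$ and $\lambda_s=(d,\lambda)$.
\end{itemize}
Moves are ordered first by type and then lexicographically. We write $\sum_s$ for a sum over all moves from $(i;\lambda)$, and $\sum'_s$ for a sum over the face and join moves. A term indexed by the face move $k$ carries an extra weight $x_k$.
\end{defin}

\begin{lem}\label{lem:even}
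Let $i\ge1$, with $j\ge0$ in~\eqref{eq:E2} and $j\ge1$ in~\eqref{eq:E3}. Deleting the root edge of the first boundary gives
\begin{align}
\cE(i,\lambda)&\simeq{\sum_s}'\cE(i_s,\lambda_s)+\sum_{c+d=i-1}\cE(c,d,\lambda)+\sum_{\substack{a+b=2i-2\\ a,b\ \mathrm{odd}}}\cQ(a,b;\lambda),\label{eq:E1}\\
\cQ(2i-1,2j+1;\lambda)&\simeq\sum_s\cQ(2i_s-1,2j+1;\lambda_s)+(2j+1)\cdot\cE(i+j-1,\lambda),\label{eq:E2}\\
\cQ(2i+1,2j-1;\lambda)&\simeq\sum_s\cQ(2i_s+1,2j-1;\lambda_s)+(2j-1)\cdot\cE(i+j-1,\lambda)\label{eq:E3}\\
&\qquad+2\cdot\cQ(1,2j-1;i-1,\lambda).\notag
\end{align}
\end{lem}

\begin{proof}
Case (F) gives the face moves, and case (J) with an even boundary gives the join moves. In~\eqref{eq:E1}, case (C) produces two even or two odd pieces.

In~\eqref{eq:E2} and~\eqref{eq:E3}, case (J) with the other odd boundary gives the copies of $\cE$, one for each side of that boundary. Case (C) produces an odd piece and an even piece. If the even piece has degree $2d$ and is piece number $\epsilon$, this is the cut move $(d,\epsilon)$. When the active boundary has degree $2i-1$, we always have $d\le i-2$. When it has degree $2i+1$, the value $d=i-1$ is possible as well, and it gives the last term of~\eqref{eq:E3}.
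\end{proof}

\section{Signed bipartite maps}\label{sec:signed}

A gluing is \emph{bipartite} if its vertices are properly coloured black and white, and every boundary of positive degree has a black root vertex. We disregard the colour of isolated vertices. Each boundary of positive degree is also given a \emph{twist} $\tau\in\FF$, and is called \emph{twisted} if $\tau=1$.

A \emph{chain} is a formal sum of edges with coefficients in $\FF$. For a polygon $f$, let $\partial f$ be the sum of the edges along its contour. The \emph{charge} of a vertex $z$ for a chain $S$ is the number of edges of $S$ at $z$, plus the number of twisted boundaries rooted at $z$, modulo $2$. Adding $\partial f$ to $S$ does not change any charge.

\begin{defin}[Signed maps]
A \emph{signing} of a bipartite gluing is a chain for which every black vertex has charge $0$, considered modulo the chains $\partial f$ of the \emph{internal} faces $f$. The white vertices of charge $1$ are called \emph{marked}. The weight of a signed gluing is $t^v\prod_kx_k^{f_k}$, where $v$ is now the number of unmarked vertices, of both colours.
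\end{defin}

We consider the following families of signed gluings, for $i,j\ge1$:
\begin{itemize}
\item $\cA(\lambda)$, with untwisted boundaries of degrees $2\lambda_1,2\lambda_2,\dots$;
\item $\cT(i;\lambda)$, with one more boundary, twisted and of degree $2i$;
\item $\cT(i,j;\lambda)$, with two more boundaries, twisted and of degrees $2i$ and $2j$.
\end{itemize}
We set $\cT(0;\lambda)=\emptyset$. Of course $\cT(i,j;\lambda)\simeq\cT(j,i;\lambda)$.

\begin{claim}\label{claim:dec}
For $i\ge1$, the elements of $\cA(i)$ are in bijection with the decorated maps whose root face has degree $2i$. The underlying map and the marked vertices are the same on both sides, and the zero signing corresponds to $(W,\kappa)=(\emptyset,0)$.
\end{claim}

\begin{proof}
Let $M$ be a rooted bipartite map of genus $h$, and take its root face as the only boundary. Choose a spanning tree $T$ of $M$, and then a spanning tree $T^*$ of the dual map among the edges not in $T$, both by depth-first search from the root. By Euler's formula $2h$ edges remain, and we order them by their first visit.

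Every signing has a representative that avoids $T^*$. It is obtained by going through the internal faces $f$ away from the root of $T^*$, and adding $\partial f$ when needed. This representative is unique. Indeed, if a sum of chains $\partial f$ avoids $T^*$, then the set of faces involved is closed under adjacency in $T^*$; it does not contain the root face, so it is empty.

Let $\kappa$ be the coefficients of this representative on the $2h$ remaining edges, and $W$ the set of marked vertices. The sum of all charges is $0$, so $|W|$ is even. Conversely, given $\kappa$ and an even set $W$ of white vertices, there is exactly one choice of coefficients on $T$ that gives charge $1$ on $W$ and $0$ elsewhere. It is found by working inwards from the leaves of $T$.
\end{proof}

\begin{lem}\label{lem:signed}
For $i,j\ge1$, deleting the root edge of the first boundary gives
\begin{align}
\cA(i,\lambda)&\simeq{\sum_s}'\cA(i_s,\lambda_s)+\sum_{c+d=i-1}\cA(c,d,\lambda)\label{eq:A1}\\
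&\qquad+\sum_{\substack{c+d=i-1\\ c,d\ge1}}\cT(c,d;\lambda)+\cT(i-1;\lambda),\notag\\
\cT(i;\lambda)&\simeq\sum_s\cT(i_s;\lambda_s)+\cA(i-1,\lambda),\label{eq:A2}\\
\cT(i,j;\lambda)&\simeq\sum_s\cT(i_s,j;\lambda_s)+2j\cdot\cA(i+j-1,\lambda)+\cT(j;i-1,\lambda).\label{eq:A3}
\end{align}
\end{lem}

\begin{proof}
Let $\tau$ be the twist of the active boundary, and let $S$ represent the signing. The root edge $e$ goes from a black vertex $x$ to a white vertex $y$. In each of the three cases we explain how to delete $e$ without changing the charges.

\smallskip
(F) The edge $e$ occurs once in $\partial f$, for the face $f$ containing $\bar e$, and in no other internal face. Hence the signing has a representative that avoids $e$, and it is unique modulo the other internal faces. We delete $e$ and give the new boundary the twist $\tau$.

\smallskip
In the other two cases $e$ lies on no internal face, so its coefficient $\sigma\in\{0,1\}$ in $S$ depends only on the signing.

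\smallskip
(J) Let $b$ be the boundary containing $\bar e$, of degree $2l$ and twist $\tau'$. Since $\bar e$ goes from white to black, it is side number $2q$ of $b$ for some $1\le q\le l$. Let $P$ be the sum of the sides $2q+1,\dots,2l$ of $b$. They form a path from $x$ to the root vertex of $b$ that does not use $e$. We replace $S$ by
\[
S+\sigma\,\partial b+\tau'P,
\]
which avoids $e$, and we give the new boundary the twist $\tau+\tau'$. The charges are unchanged. Given $q$ and $\sigma$, the operation is invertible. We record the number $p=2q-\sigma$, which takes each value in $\{1,\dots,2l\}$ once.

\smallskip
(C) The first and second pieces have degrees $2c$ and $2d$, with $c+d=i-1$. We give them the twists $\tau+\sigma$ and $\sigma$ respectively. If $d\ge1$, let $e'$ be the side of the second piece that leads from $y$ to its root vertex. We replace $S$ by $S+\sigma e+\sigma e'$, and the charges are unchanged. If $d=0$, we replace $S$ by $S+\sigma e$. In that case $y$ was a leaf of charge $\sigma$. It becomes a boundary of degree $0$ if $\sigma=0$, and we discard it if $\sigma=1$; a marked vertex has weight $1$, so the weight is preserved. If $c=0$, then $x$ was a black leaf of charge $\tau+\sigma$, which forces $\sigma=\tau$. There is no other constraint, and given $c,d,\sigma$ the operation is invertible.

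\smallskip
It remains to list the outcomes. Case (F) gives the face moves, and case (J) with an untwisted boundary gives the join moves. Case (J) between the two twisted boundaries gives $2j\cdot\cA(i+j-1,\lambda)$.

In case (C) with $\tau=0$, the value $\sigma=0$ gives the terms $\cA(c,d,\lambda)$. The value $\sigma=1$ requires $c\ge1$. It gives $\cT(c,d;\lambda)$ if $d\ge1$, and $\cT(i-1;\lambda)$ if $d=0$.

In case (C) with $\tau=1$, exactly one piece is twisted. If that piece has positive degree, we have the cut move given by the half-degree and the number of the untwisted piece. Otherwise the twisted piece is the marked leaf $y$, and we obtain the last term of~\eqref{eq:A2} or~\eqref{eq:A3}.
\end{proof}

\section{The bijection}\label{sec:bij}

\begin{prop}\label{prop:four}
For every list $\lambda$ and all $i,j\ge1$, there are bijections
\begin{align}
\cE(\lambda)&\simeq\cA(\lambda),\tag{a}\\
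\cQ(2i-1,1;\lambda)&\simeq\cT(i;\lambda),\tag{b}\\
\cQ(2i-1,2j+1;\lambda)+\cQ(2i+1,2j-1;\lambda)&\simeq2\cdot\cT(i,j;\lambda),\tag{c}\\
\cQ(2i-1,2i+1;\lambda)&\simeq\cT(i,i;\lambda).\tag{d}
\end{align}
\end{prop}

In each line the total degree of the boundaries is the same on both sides. A weight-preserving bijection therefore preserves the number of edges. We construct the four bijections together, by induction on that number. Objects without edges occur only in (a), for $\lambda=(0,\dots,0)$, and then each side has a single element, of the same weight. From now on we assume that (a)--(d) are defined for all objects with fewer edges.

By exchanging the two odd boundaries in the second class of (c), and the two twisted boundaries in the second copy of $\cT$, we can rewrite (c) as
\begin{equation}
\cQ(2i-1,2j+1;\lambda)+\cQ(2j-1,2i+1;\lambda)\simeq\cT(i,j;\lambda)+\cT(j,i;\lambda).\tag{c$'$}
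\end{equation}

\subsection{One twisted boundary: construction of (b)}
Compare~\eqref{eq:E2} for $j=0$ with~\eqref{eq:A2}. For each move $s$ we apply (b) to $\cQ(2i_s-1,1;\lambda_s)$. To the remaining term $\cE(i-1,\lambda)$ we apply (a).

\subsection{Two twisted boundaries: construction of (c)}
The sum of~\eqref{eq:E2} and~\eqref{eq:E3} decomposes the left side of (c) as
\begin{multline*}
\sum_s\Big(\cQ(2i_s-1,2j+1;\lambda_s)+\cQ(2i_s+1,2j-1;\lambda_s)\Big)\\
+4j\cdot\cE(i+j-1,\lambda)+2\cdot\cQ(1,2j-1;i-1,\lambda).
\end{multline*}
Two copies of~\eqref{eq:A3} decompose the right side as
\[
\sum_s2\cdot\cT(i_s,j;\lambda_s)+4j\cdot\cA(i+j-1,\lambda)+2\cdot\cT(j;i-1,\lambda).
\]
We apply (c), (a) and (b) to the three groups of terms respectively.

\subsection{The balanced case: construction of (d)}\label{sec:bal}
For $i=j$, the bijection (c$'$) relates two copies of each side of (d). To obtain a single copy, we delete an edge from each of the two boundaries. If the two moves differ, their order distinguishes two copies. If they are equal, we are again in the balanced case.

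Call an ordered pair $(s,s')$ of moves from $(i;\lambda)$ \emph{compatible} unless both are join moves with the same entry of $\lambda$. Let $\lambda_{s,s'}$ be the list obtained by performing both. The pair $(s',s)$ is then compatible too, and $\lambda_{s',s}$ is the same list, up to the order of the entries created by $s$ and $s'$. After a first move $s$, a move from $(i;\lambda_s)$ is of one of two kinds:
\begin{itemize}
\item a move $s'$ compatible with $s$;
\item if $s=(d,\epsilon)$ is a cut move, one of the $2d$ join moves with the entry created by $s$.
\end{itemize}
For $0\le d\le i-2$ we abbreviate
\[
\cQ_d=\cQ(2i-3-2d,\;2i-1+2d;\lambda).
\]

\medskip
\noindent\emph{The left side.} Apply~\eqref{eq:E2} to the boundary of degree $2i-1$. In each term indexed by a move $s$, apply~\eqref{eq:E3} to the boundary of degree $2i+1$. This gives
\begin{align*}
\cQ(2i-1,2i+1;\lambda)\simeq{}&\sum_{(s,s')}\cQ(2i_s-1,2i_{s'}+1;\lambda_{s,s'})+\sum_{d=1}^{i-2}4d\cdot\cQ_d\\
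&+\sum_s\Big(2\cdot\cQ(2i_s-1,1;i-1,\lambda_s)+(2i_s-1)\cdot\cE(i_s+i-1,\lambda_s)\Big)\\
&+(2i+1)\cdot\cE(2i-1,\lambda),
\end{align*}
where the first sum is over compatible pairs.

We expand the last of the $2i+1$ copies of $\cE(2i-1,\lambda)$ by~\eqref{eq:E1}. Its face and join moves are the same as those from $(i;\lambda)$. A splitting into two even pieces of different degrees is specified by the half-degree $d\le i-2$ and the number $\epsilon$ of the smaller piece, that is, by a cut move from $(i;\lambda)$. The splittings into odd pieces give each $\cQ_d$ twice. Thus
\[
\cE(2i-1,\lambda)\simeq\sum_s\cE(i_s+i-1,\lambda_s)+\cE(i-1,i-1,\lambda)+\sum_{d=0}^{i-2}2\cdot\cQ_d.
\]
Altogether, $\cQ(2i-1,2i+1;\lambda)$ is decomposed as
\begin{align}
&\sum_{(s,s')}\cQ(2i_s-1,2i_{s'}+1;\lambda_{s,s'})\tag{L1}\\
+{}&\sum_s\Big(2\cdot\cQ(2i_s-1,1;i-1,\lambda_s)+2i_s\cdot\cE(i_s+i-1,\lambda_s)\Big)\tag{L2}\\
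+{}&2i\cdot\cE(2i-1,\lambda)+\cE(i-1,i-1,\lambda)\tag{L3}\\
+{}&\sum_{d=0}^{i-2}(4d+2)\cdot\cQ_d.\tag{L4}
\end{align}

\medskip
\noindent\emph{The right side.} Apply~\eqref{eq:A3} to the first twisted boundary. In each term indexed by a move $s$, apply it again to the second. This gives
\begin{align*}
\cT(i,i;\lambda)\simeq{}&\sum_{(s,s')}\cT(i_s,i_{s'};\lambda_{s,s'})+\sum_{d=1}^{i-2}4d\cdot\cT(i-1-d,i-1+d;\lambda)\\
&+\sum_s\Big(\cT(i_s;i-1,\lambda_s)+2i_s\cdot\cA(i_s+i-1,\lambda_s)\Big)\\
&+2i\cdot\cA(2i-1,\lambda)+\cT(i;i-1,\lambda).
\end{align*}
We expand the last term by~\eqref{eq:A2}, and separate the $2i-2$ join moves with the entry $i-1$:
\[
\cT(i;i-1,\lambda)\simeq\sum_s\cT(i_s;i-1,\lambda_s)+(2i-2)\cdot\cT(2i-2;\lambda)+\cA(i-1,i-1,\lambda).
\]
Altogether, $\cT(i,i;\lambda)$ is decomposed as
\begin{align}
&\sum_{(s,s')}\cT(i_s,i_{s'};\lambda_{s,s'})\tag{R1}\\
+{}&\sum_s\Big(2\cdot\cT(i_s;i-1,\lambda_s)+2i_s\cdot\cA(i_s+i-1,\lambda_s)\Big)\tag{R2}\\
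+{}&2i\cdot\cA(2i-1,\lambda)+\cA(i-1,i-1,\lambda)\tag{R3}\\
+{}&\sum_{d=1}^{i-2}4d\cdot\cT(i-1-d,i-1+d;\lambda)+(2i-2)\cdot\cT(2i-2;\lambda).\tag{R4}
\end{align}

\medskip
\noindent\emph{Matching the two sides.} In every one of these terms at least one edge has been deleted, so the induction hypothesis applies.

In (L1) and (R1), the terms with $s=s'$ are matched by (d). For $s<s'$, the two terms indexed by $(s,s')$ and $(s',s)$ are matched together by (c$'$).

The lines (L2) and (L3) are matched with (R2) and (R3) term by term, using (b) and (a).

For $i=1$ the lines (L4) and (R4) are empty. For $i\ge2$, split the $4d+2$ copies of $\cQ_d$ into the first $2d$ and the last $2d+2$. This rewrites (L4) as
\[
\sum_{d=1}^{i-2}2d\cdot(\cQ_d+\cQ_{d-1})+(2i-2)\cdot\cQ_{i-2}.
\]
By (c) we have $\cQ_d+\cQ_{d-1}\simeq2\cdot\cT(i-1-d,i-1+d;\lambda)$ for $1\le d\le i-2$. By (b) we have $\cQ_{i-2}=\cQ(1,4i-5;\lambda)\simeq\cT(2i-2;\lambda)$. This gives (R4), and completes the construction of (d).

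\subsection{Even boundaries: construction of (a)}
Take the first boundary of positive degree as the active one, and compare~\eqref{eq:E1} with~\eqref{eq:A1}. The terms indexed by face and join moves, and the terms indexed by $c+d=i-1$ in $\cE$ and $\cA$, are matched by (a). For $i=1$ nothing is left. For $i\ge2$, the splittings into odd pieces are
\[
\cQ(2i-3,1;\lambda)+\sum_{\substack{c+d=i-1\\ c,d\ge1}}\cQ(2c-1,2d+1;\lambda).
\]
The first term is sent to $\cT(i-1;\lambda)$ by (b). For $c<d$, the two terms indexed by $(c,d)$ and $(d,c)$ are sent together to $\cT(c,d;\lambda)+\cT(d,c;\lambda)$ by (c$'$). The term with $c=d$, if there is one, is sent to $\cT(c,c;\lambda)$ by (d). These are exactly the remaining terms of~\eqref{eq:A1}. The proof of Proposition~\ref{prop:four} is complete. \qed

\subsection{Proof of Theorem~\ref{thm:main}}
The rooted even maps with root face of degree $2i$ form the class $\cE(i)$. We define $\Phi$ as the bijection (a) for $\lambda=(i)$, followed by that of Claim~\ref{claim:dec}.

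Let $M$ have genus $g$, and let $\Phi(M)=(M',W,\kappa)$ with $M'$ of genus $h$. Since weights are preserved, $M$ and $M'$ have the same face degrees, and $M'$ has $|W|$ more vertices than $M$. Euler's formula gives $|W|=2g-2h$. So the rank of $\Phi(M)$ is the genus of $M$, and (1) holds.

For (2), we show by induction that (a) sends every bipartite gluing to itself, with the zero signing. In a bipartite gluing, case (J) occurs only with an even side number $p$, and case (C) produces only even pieces. In all cases the resulting gluing is bipartite; this is why the root of the second piece was shifted. In Lemma~\ref{lem:signed}, an even $p$ and a splitting into untwisted pieces both correspond to $\sigma=0$. Hence the edge is put back at the same place, with coefficient $0$.

For (3), note that each rule deletes one or two edges, makes a single recursive call, and inserts one or two edges. The same is true of its inverse. There are therefore at most $n$ calls. Each one manipulates contour words and a chain of total size $O(n)$, and the bijection of Claim~\ref{claim:dec} is computed by traversing two trees. \qed

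\medskip
As an example, take the square with opposite sides identified. Deleting its root edge leaves the loop, in $\cQ(1,1)$, and deleting the loop leaves a vertex. By (b), the loop corresponds to a single edge with a twisted boundary and a marked white end. Putting the root edge back adds a second marked leaf. The image of this toroidal map is thus the plane path white--black--white with both ends marked.

In general, when an edge separates two odd boundaries, its image separates two twisted boundaries of neighbouring even degrees. Outside the balanced case, the subsequent moves are copied until the two boundaries join again, or until the active one shrinks to a marked vertex.

\section{The series of maps with two odd boundaries}\label{sec:series}

\begin{proof}[Proof of Theorem~\ref{thm:quasi}]
Consider a connected bipartite gluing of genus $h$, with $V$ vertices, $n$ edges, $f$ internal faces and $r\ge1$ boundaries, $k$ of which are twisted. Fix a set $W$ of white vertices. There is a chain whose vertices of charge $1$ are exactly those of $W$ if and only if $|W|\equiv k$ modulo $2$. Such chains then form a coset of the cycle space, which has dimension $n-V+1$. The chains $\partial f$ of the internal faces are linearly independent. So the number of signings with marked set $W$ is
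\[
2^{\,n-V+1-f}=2^{\,r-1}4^h.
\]
It follows that, for $e\equiv k$ modulo $2$, the connected signed gluings with boundary degrees $2i_1,\dots,2i_r$ and with $2h+|W|=e$ have the series $2^{r-1}D^{[e]}_{i_1,\dots,i_r}$. Their number $v$ of unmarked vertices satisfies
\[
v-n+f=2-r-e.
\]

A gluing in $\cQ(a,b)$ is connected, because the total degree of the polygons in a component is even. If it has genus $g$, then $v-n+f=-2g$. The quantity $v-n+f$ is preserved by our bijections, so (b) gives~\eqref{eq:q1}.

An element of $\cT(i,j)$ with $v-n+f=-2g$ is of one of two kinds. Either it is connected, with $e=2g$. Or it is a pair of elements of $\cT(i)$ and $\cT(j)$, with odd parameters $e_1,e_2$ such that $e_1+e_2=2g+2$. These elements therefore have the series
\[
2D^{[2g]}_{i,j}+\sum_{g_1+g_2=g}D^{[2g_1+1]}_iD^{[2g_2+1]}_j,
\]
and (c) gives~\eqref{eq:q2}.
\end{proof}

The bijection (a) gives $G^{(g)}_{2i,2j}=2D^{[2g]}_{i,j}$ in the same way. So~\eqref{eq:q2} can also be written without reference to bipartite maps:
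\[
G^{(g)}_{2i-1,2j+1}+G^{(g)}_{2i+1,2j-1}=2G^{(g)}_{2i,2j}+2\sum_{g_1+g_2=g}G^{(g_1)}_{2i-1,1}\,G^{(g_2)}_{2j-1,1}.
\]
For $g=0$, the formula of~\cite{CF} is $G^{(0)}_{a,b}=\alpha(a)\alpha(b)R^s/s$. Here $s=(a+b)/2$, $\alpha(\ell)=\ell!/(\lfloor\ell/2\rfloor!\lfloor(\ell-1)/2\rfloor!)$, and $R$ is the series of rooted mobiles. The last identity then amounts to
\[
\alpha(2i-1)\alpha(2j+1)+\alpha(2i+1)\alpha(2j-1)=\alpha(2i)\alpha(2j)\Big(2+\frac1{2i}+\frac1{2j}\Big).
\]

\section{The refined conjecture}\label{sec:refined}

Fix $i\ge1$ and the degrees of the internal faces, so that $\cE(i)$ and $\cA(i)$ are finite sets. We view $\Phi$ as a bijection between them. For an element of either set, let $v$ be the exponent of $t$ in its weight. Define $\delta\in\{0,1\}$ as follows:
\begin{itemize}
\item on $\cE(i)$, $\delta=1$ if and only if the root edge is a loop;
\item on $\cA(i)$, $\delta=1$ if and only if the white end of the root edge is marked.
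\end{itemize}
The bijection $\Phi$ preserves $v$. We need one that preserves both $v$ and $\delta$.

\begin{lem}\label{lem:psi}
There is an explicit bijection $\Psi:\cE(i)\to\cA(i)$ that preserves the degrees of the internal faces and the quantity $v+2\delta$.
\end{lem}

\begin{proof}
Given an element of $\cE(i)$ with boundary $e\,u$, replace this boundary by the two boundaries $u$ and $e$, and keep the matching of the sides. This is a bijection onto $\cQ(2i-1,1)$. It multiplies the permutation that describes the rotation around the vertices by a transposition, which involves the two corners at the ends of $e$. So it splits a vertex in two if the root edge is a loop, and it merges two vertices otherwise. The new number of vertices is $v+2\delta-1$.

Given an element of $\cA(i)$, add the root edge to the chain and twist the boundary. The charge of the black end of the root edge is unchanged, and that of its white end is switched. This is a bijection onto $\cT(i)$, and the new number of unmarked vertices is $v+2\delta-1$.

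We obtain $\Psi$ by composing the first bijection, the bijection (b), and the inverse of the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:refined}]
We combine $\Phi$ and $\Psi$ in the manner of the involution principle of Garsia and Milne~\cite{GM}. Join each $X\in\cE(i)$ to $\Phi(X)$ by a $\Phi$-edge and to $\Psi(X)$ by a $\Psi$-edge. The resulting bipartite graph is a union of cycles, along which the two kinds of edges alternate.

Define the \emph{height} of an object as $v+\delta$. By Euler's formula, and since the number of marked vertices is even, $v$ has the same parity for all objects of $\cE(i)$ and $\cA(i)$. Hence the height determines both $v$ and $\delta$. Let $m$ denote an integer of that parity. A $\Phi$-edge has both ends at heights in some $\{m,m+1\}$, and by Lemma~\ref{lem:psi} a $\Psi$-edge has both ends at heights in some $\{m+1,m+2\}$. In particular, all the edges between two given consecutive heights are of the same kind.

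From an object $X$ of height $\eta$, in either set, walk along its cycle. Start with the $\Phi$-edge if $\delta=0$ and with the $\Psi$-edge if $\delta=1$. This first edge leads to height $\eta$ or $\eta+1$. Stop as soon as the walk arrives at an object $X^*$ of height $\eta$. This happens because heights change by at most one at each step and the cycle is finite.

All intermediate objects have height greater than $\eta$. So if the walk has more than one edge, its first and last edges both join the heights $\eta$ and $\eta+1$, and they are of the same kind. In every case the walk has odd length, and $X^*$ lies in the other set. Moreover, the walk from $X^*$ starts with that last edge, so it is the same walk reversed.

Therefore $X\mapsto X^*$ is a bijection $\Phi^*$ from $\cE(i)$ to $\cA(i)$ that preserves $v$ and $\delta$. As in the proof of Theorem~\ref{thm:main}, it sends genus to rank and satisfies (1). If $X$ is bipartite, then $X$ has no loop and $\Phi(X)$ has no marked vertex. Both have $\delta=0$, so $\Phi^*(X)=\Phi(X)$, which gives (2).
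\end{proof}

\begin{thebibliography}{99}

\bibitem{Be20}
J.~Bettinelli.
\newblock Slit-slide-sew bijections for bipartite and quasibipartite plane maps.
\newblock \emph{Electron. J. Combin.}, 27(3), 2020.

\bibitem{BK}
J.~Bettinelli and D.~Korkotashvili.
\newblock Link between bipartite and general unicellular toroidal maps via slit--slide--sew bijections.
\newblock arXiv:2603.02179, 2026.

\bibitem{Ch09}
G.~Chapuy.
\newblock Asymptotic enumeration of constellations and related families of maps on orientable surfaces.
\newblock \emph{Combin. Probab. Comput.}, 18(4):477--516, 2009.

\bibitem{CF}
G.~Collet and \'E.~Fusy.
\newblock A simple formula for the series of constellations and quasi-constellations with boundaries.
\newblock arXiv:1205.5215.

\bibitem{Co75}
R.~Cori.
\newblock Un code pour les graphes planaires et ses applications.
\newblock \emph{Ast\'erisque}, 27:1--169, 1975.

\bibitem{EL}
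A.~Edelman and M.~La~Croix.
\newblock The singular values of the GUE (less is more).
\newblock \emph{Random Matrices Theory Appl.}, 4(4), 2015.

\bibitem{Fa14}
W.~Fang.
\newblock A generalization of the quadrangulation relation to constellations and hypermaps.
\newblock \emph{J. Combin. Theory Ser. A}, 127:1--21, 2014.

\bibitem{GM}
A.~M. Garsia and S.~C. Milne.
\newblock A Rogers--Ramanujan bijection.
\newblock \emph{J. Combin. Theory Ser. A}, 31:289--339, 1981.

\bibitem{JPV}
D.~M. Jackson, M.~J. Perry, and T.~I. Visentin.
\newblock Factorisations for partition functions of random Hermitian matrix models.
\newblock \emph{Comm. Math. Phys.}, 179:25--59, 1996.

\bibitem{JV90}
D.~M. Jackson and T.~I. Visentin.
\newblock A character-theoretic approach to embeddings of rooted maps in an orientable surface of given genus.
\newblock \emph{Trans. Amer. Math. Soc.}, 322:343--363, 1990.

\bibitem{JV99}
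D.~M. Jackson and T.~I. Visentin.
\newblock A combinatorial relationship between Eulerian maps and hypermaps in orientable surfaces.
\newblock \emph{J. Combin. Theory Ser. A}, 87:120--150, 1999.

\bibitem{Atlas}
D.~M. Jackson and T.~I. Visentin.
\newblock \emph{An atlas of the smaller maps in orientable and nonorientable surfaces}.
\newblock Chapman \& Hall/CRC, 2001.

\bibitem{LC}
M.~A. La~Croix.
\newblock \emph{The combinatorics of the Jack parameter and the genus series for topological maps}.
\newblock PhD thesis, University of Waterloo, 2009.

\bibitem{Tu62}
W.~T. Tutte.
\newblock A census of slicings.
\newblock \emph{Canad. J. Math.}, 14:708--722, 1962.

\bibitem{Tu63}
W.~T. Tutte.
\newblock A census of planar maps.
\newblock \emph{Canad. J. Math.}, 15:249--271, 1963.

\bibitem{WL}
T.~R.~S. Walsh and A.~B. Lehman.
\newblock Counting rooted maps by genus. I.
\newblock \emph{J. Combin. Theory Ser. B}, 13:192--218, 1972.

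\end{thebibliography}
\end{document}
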